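\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sR}{{\sf R}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sY}{{\sf Y}}
\newcommand{\sv}{{\sf v}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vk}{{\bf k}}
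\newcommand{\vl}{{\bf l}}
\newcommand{\vm}{{\bf m}}
\newcommand{\hr}{\hat\rho}
\newcommand{\hx}{\hat\xi}
\newcommand{\hJ}{\hat J}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\title{\bf Second quantization of the elliptic spin Calogero-Sutherland model and its conserved operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use anyons with $n$ spin states at finite temperature to second quantize the elliptic spin Calogero-Sutherland model, for every $n$ and every coupling $g>-1/n$. The Hamiltonian is represented by an explicit, essentially self-adjoint operator. The generators of Chalykh's algebra of conserved operators are represented by commuting Hermitian operators on a common invariant dense domain. Their Hermiticity comes from a first order kernel identity for elliptic Dunkl operators. Langmann's second quantization and his kernel identity correspond to the case $n=1$ and the operator of order two.
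\end{abstract}

\section{Introduction}

Langmann \cite{L1} found one operator on a thermal Fock space which reproduces the elliptic Calogero-Sutherland (eCS) Hamiltonians for all particle numbers, and he deduced from it a kernel identity. In this paper we extend both results to particles with spin, and from the Hamiltonian to the conserved operators of all orders. We first describe the model and earlier work, and then our results.

\medskip
\noindent{\bf Background:} Let $q=\ee{-\beta/2}$ with $\beta>0$, and
\[
\theta(r)=\sin(r/2)\prod_{m=1}^\infty(1-2q^{2m}\cos r+q^{4m}),\qquad V=-(\log\theta)''.
\]
The {\em spin eCS model} is defined by
\begin{equation}\label{HN}
H_N=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2\sum_{j<k}g(g+P_{jk})V(x_j-x_k).
\end{equation}
Wave functions take values in $(\C^n)^{\otimes N}$, the matrix $P_{jk}$ exchanges two tensor factors, and we require {\em antisymmetry} under the simultaneous exchange of positions and spins. For $n=1$ this is the scalar model with coupling constant $2\lambda(\lambda-1)$, where $\lambda=g+1$. Conserved operators for \eqref{HN} are obtained from the elliptic Dunkl operators of \cite{BFV} by a limit due to Etingof, Felder, Ma and Veselov \cite{EFMV}. Chalykh \cite{Ch} showed that this gives a commutative algebra which contains, besides analogues of the $N$ scalar integrals, further operators specific to the spin model.

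For $n=1$, the main results of \cite{L1}, which builds on \cite{CL}, are as follows. There are anyon fields $\phi(x)$, a thermal vacuum $\Omega$ and a Hermitian form $\cH$ such that
\begin{equation}\label{old}
[\cH,\phi(x_1)\cdots\phi(x_N)]\Omega=H_N\,\phi(x_1)\cdots\phi(x_N)\Omega
\end{equation}
up to terms which vanish when a cut-off is removed. Moreover, $H_N(\vx)-H_N(\vy)$ annihilates the anyon correlation function. Berntson, Langmann and Lenells \cite{BLL2} extended \eqref{old} to four kinds of spinless particles, related $\cH$ to a soliton equation, and conjectured that it is integrable. The kernel identity has been extended to unequal particle numbers and masses \cite{L2,L3}, and to the higher scalar integrals \cite{R1,HR}.

For $n\geq2$, the Fock space descriptions that we know of concern the trigonometric case $q=0$; see \cite{AMY,U,AJ}, and \cite{KMS,KM} for the higher integrals. A second quantization of the trigonometric spin model in the sense of \cite{CL} was suggested as a problem in \cite{BLL1}.

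\medskip
\noindent{\bf Summary of results:} Throughout, $n\geq1$ and $0<q<1$ are arbitrary and $g>-1/n$. For $n=1$ this is the range $\lambda>0$ of \cite{L1}. For $n\geq 2$ it is exactly the range in which the natural wave functions are square integrable for all $N$ (Remark~\ref{range}).

In Section~2 we construct a thermal Hilbert space $\cF$, a dense domain $\cD$, and $N$-anyon states $\Psi^N(\vx)$ with components in $\cD$. In Section~3 we give an explicit operator $\cH$, essentially self-adjoint on $\cD$, with $\cH\Psi^N=H_N\Psi^N$ for all $N$ (Proposition~\ref{P2}). There are no correction terms. In Section~4 we prove a kernel identity for each single elliptic Dunkl operator. It implies a kernel identity for every generator $I_\omega$ of Chalykh's algebra (Proposition~\ref{P3}).

Our main result is the Theorem in Section~5. It provides operators $\cI_\omega:\cD\to\cD$, independent of $N$, such that
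\[
\cI_\omega\Psi^N=I_{\omega,N}\Psi^N\quad\forall N,\qquad [\cI_\omega,\cI_{\omega'}]=0,\qquad \cI_\omega\subset\cI_\omega^* .
\]
The last two relations hold on all of $\cD$, although the anyon states do not span $\cF$. The $\cI_\omega$ are unique among operators which depend polynomially on the charge. As a corollary, the spin eCS model has an orthonormal basis of joint eigenfunctions, and these yield a joint eigenbasis of the $N$-anyon subspace of $\cF$. Appendix~A contains the facts on elliptic functions that we use, and Appendix~B the proofs of four lemmas.

\medskip
\noindent{\bf Notation:} Inner products are anti-linear in the first argument. Spin indices $a,b,c$ run from $1$ to $n$, and $A^{(j)}$ is the matrix $A$ acting on the $j$-th spin. We write $x_{jk}=x_j-x_k$, and $s_{jk}$ exchanges $x_j$ and $x_k$ only. We set
\[
\nu=\sqrt{1+ng},\qquad \kappa=\frac{\nu-1}{n},\qquad \zeta=\frac{\theta'}{\theta},\qquad \sigma_u(r)=\frac{\theta'(0)\,\theta(r+u)}{\theta(r)\,\theta(u)},
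\]
where $u\notin\Lambda=2\pi\Z+\ii\beta\Z$. Note that $2\kappa+n\kappa^2=g$.

\section{Spin anyons at finite temperature}

\subsection{Anyons and currents}

Let $\cF_0$ be the Hilbert space generated from a unit vector $\Omega_0$ by oscillators $\hr_a(m)=\hr_a(-m)^*$, $m\neq0$, self-adjoint charges $Q_a$ and unitaries $R_a^{\pm1}$. The relations are
\[
[\hr_a(m),\hr_b(m')]=m\delta_{ab}\delta_{m,-m'},\qquad [Q_a,R_b]=\delta_{ab}R_b,\qquad R_aR_b=-R_bR_a\quad(a\neq b).
\]
All other pairs commute, and $Q_a\Omega_0=\hr_a(m)\Omega_0=0$ for $m>0$. We put
\[
Q=\sum_aQ_a,\qquad \hr_a(0)=Q_a+\kappa Q,\qquad L=\sum_a\Bigl(\tfrac12Q_a^2+\sum_{m>0}\hr_a(-m)\hr_a(m)\Bigr).
\]
Fields are regarded as sesquilinear forms on the span $\cD_0$ of the eigenvectors of $L$. The combinations $\hx_a(m)=\hr_a(m)+\kappa\sum_b\hr_b(m)$ obey
\[
[\hx_a(m),\hx_b(m')]=m(\delta_{ab}+g)\delta_{m,-m'},\qquad \hx_a(0)=Q_a+gQ .
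\]
We write $\rho_a(x)=\sum_m\hr_a(m)\ee{-\ii mx}$, and likewise for other fields. Normal ordering moves the oscillators with $m>0$ to the right. For a monomial $R^\vk$ in the $R_a^{\pm1}$ of multi-degree $\vk\in\Z^n$ and a linear combination $A$ of the $Q_a$, it is given by $\no{R^\vk\ee{A}}=\ee{A/2}R^\vk\ee{A/2}$.

\medskip
\noindent{\bf Definition:} {\it Let $\chi_a(x)=\ii x\hx_a(0)-\sum_{m\neq0}m^{-1}\hx_a(m)\ee{-\ii mx}$. The spin anyons and the currents are}
\[
\phi_a(x)=\no{R_a\ee{\chi_a(x)}},\qquad J_{aa}(x)=\rho_a(x),\qquad J_{ab}(x)=\no{R_aR_b^{-1}\ee{\chi_a(x)-\chi_b(x)}}\quad(a\neq b).
\]

For $g=0$ this is the boson-fermion correspondence \cite{PS}. In that case $\phi_a(x)=\sum_{k\in\Z+1/2}\psi_a(k)\ee{\ii kx}$ with fermion creation operators $\psi_a(k)$ raising $L$ by $k$, and the $J_{ab}$ are the ${\rm U}(n)$ currents. The modes $\hJ_{ab}(m)=\hJ_{ba}(-m)^*$ depend on $g$ only through the term $\kappa Q$ in $\hr_a(0)$. For all $g$ they therefore commute with $Q$ and obey
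\begin{equation}\label{bound}
[L,\hJ_{ab}(m)]=-m\hJ_{ab}(m),\qquad \|\hJ_{ab}(m)(1+L)^{-1/2}\|\leq const.\,(1+|m|)^{1/2}.
\end{equation}
(For $a=b$ this is the oscillator bound, and the case $a\neq b$ follows by ${\rm U}(n)$ rotations.)

For $\im x<\im y$, the Hausdorff formula gives
\begin{equation}\label{mult}
\no{R^\vk\ee{\vk\cdot\chi(x)}}\no{R^\vl\ee{\vl\cdot\chi(y)}}=\bigl(2\ii\sin\tfrac{x-y}2\bigr)^{\sum_{a,b}k_al_b(\delta_{ab}+g)}\no{R^\vk R^\vl\ee{\vk\cdot\chi(x)+\vl\cdot\chi(y)}} .
\end{equation}
In particular, for $a\neq b$ the products $J_{ab}(y)\phi_c(x)$ and $\phi_c(x)J_{ab}(y)$ continue to the same meromorphic function, which has a pole only if $b=c$. Taking the residue, and computing the case $a=b$ directly, we get
\begin{equation}\label{Jphi}
[\hJ_{ab}(m),\phi(x)]=\ee{\ii mx}\,T_{ab}\phi(x),\qquad (T_{ab}\phi)_c:=\delta_{bc}\phi_a+\kappa\delta_{ab}\phi_c .
\end{equation}
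The $T_{ab}$ form a basis of the $n\times n$ matrices because $\nu\neq0$, and
\begin{equation}\label{TT}
\sum_{a,b}T_{ab}^{(j)}T_{ba}^{(k)}=g+P_{jk}\quad(j\neq k),\qquad \sum_{a,b}T_{ab}T_{ba}=g+n .
\end{equation}

For $\va=(a_1,\ldots,a_N)$ and real $x_j$ which are distinct modulo $2\pi$, let
\[
U_\va(\vx)=\no{R_{a_1}\cdots R_{a_N}\ee{\sum_j\chi_{a_j}(x_j)}},\qquad
\Phi^N_\va(\vx)=\prod_{j<k}\bigl|2\sin\tfrac{x_{jk}}2\bigr|^g\bigl(2\ii\sin\tfrac{x_{jk}}2\bigr)^{\delta_{a_ja_k}}\,U_\va(\vx).
\]
By \eqref{mult}, $\Phi^N_\va(\vx)$ is the boundary value of $\phi_{a_1}(x_1)\cdots\phi_{a_N}(x_N)$, up to a locally constant phase which does not depend on $\va$. With this choice of phase, $\Phi^N$ is antisymmetric.

\subsection{Thermal anyon states}

Let $\cF\cong\cF_0\otimes\cF_0$ be the space of Hilbert-Schmidt operators on $\cF_0$. Put $\sE Z=(1+L)Z+ZL$, and let $\cD$ be the intersection of the domains of all powers of $\sE$, with the topology given by the norms $\|\sE^pZ\|$. Let $\Pi_w$ be the projection onto $Q=w$. We call the spaces $\Pi_{w'}\cF\Pi_w$ {\em sectors}. The {\em thermal vacuum} and the {\em anyon states} are
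\[
\Omega=\iota(\Pi_0),\qquad \Psi^N_w(\vx)=\iota\bigl(\Phi^N(\vx)\Pi_w\bigr),\qquad\text{where}\quad \iota(A)=q^{L/2}Aq^{L/2}.
\]
Here $N\geq0$ and $w\in\Z$. Up to a constant, $\Psi_0^N(\vx)$ is $\Phi^N\Omega$ with all arguments shifted by $\ii\beta/4$. This shift commutes with $H_N$, and it makes a cut-off unnecessary:

\begin{Lem}\label{L1}
Fix $\vk$, $w$ and $C>0$. Let $U=\no{R^\vk\exp\sum_a\sum_{m\in\Z}\alpha_{a,m}\hx_a(-m)}$ with $|\alpha_{a,m}|\leq Cq^{-|m|/8}$. Then the vectors $\iota(U\Pi_w)$ form a bounded set in $\cD$, and they converge in $\cD$ whenever the $\alpha_{a,m}$ converge pointwise.
\end{Lem}

\noindent{\it (Proof in Appendix B.1)}

\medskip
Thus $\iota(U_\va(\vx)\Pi_w)$ is a $\cD$-valued analytic function near $\R^N$. We use the one-oscillator formula
\begin{equation}\label{trace}
\Tr\bigl(t^{b^*b}\ee{\alpha b^*}\ee{\gamma b}\bigr)=\frac1{1-t}\exp\frac{\alpha\gamma t}{1-t}\qquad([b,b^*]=1,\ 0<t<1)
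\end{equation}
both in that proof and to compute correlation functions. For real $\vy$, and $x_j$ with a common imaginary part in $(0,\beta)$, define
\[
F(\vx,\vy)=\frac{\prod_{j<k}|\theta(x_{jk})\theta(y_{jk})|^g}{\prod_{j,k}\theta(x_j-y_k)^g},\qquad
K_u(\vx,\vy)_{\va\vb}=F(\vx,\vy)\det_{1\leq j,k\leq N}\bigl(\delta_{a_jb_k}\sigma_u(x_j-y_k)\bigr),
\]
with a fixed branch of $\log\theta$ in the strip. Let $\cS_N$ be the space of functions $\Delta\varphi$, where $\varphi$ is smooth, $2\pi$-periodic and antisymmetric, and
\[
\Delta(\vx)=\ee{\ii(gN+1)\sum_jx_j/2}\prod_{j<k}\bigl|2\sin\tfrac{x_{jk}}2\bigr|^g .
\]

\begin{Prop}\label{P1}
{\rm(a)} With $u$ determined by $\ee{\ii u}=-tq$, and a constant independent of $\vx,\vy,\va,\vb$,
\[
\pr{\Psi^N_{w,\vb}(\vy)}{\Psi^N_{w,\va}(\vx)}=const.\;\ee{\ii(gw+\frac12)\sum_j(x_j-y_j)}\oint_{|t|=1}\frac{dt}{t^{w+1}}\,\Tr(t^Qq^{2L})\,K_u(\vx+\tfrac\ii2\beta,\vy)_{\va\vb}.
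\]
{\rm(b)} The functions $\pr{Z}{\Psi_0^N(\vx)}$, $Z\in\cF$, belong to $\cS_N$. They include $\Delta\varphi$ for every antisymmetric trigonometric polynomial $\varphi$.
\end{Prop}

\noindent{\em Proof:} The inner product in (a) equals $\Tr(\Pi_wq^L\Phi^N_\vb(\vy)^*q^L\Phi^N_\va(\vx))$. First let $g=0$, and write $\Pi_w=\oint t^{Q-w-1}dt/2\pi\ii$. Wick's theorem gives $\Tr(t^Qq^{2L})$ times the determinant of the two-point functions $\delta_{a_jb_k}S(x_j-y_k)$. By \eqref{Fourier},
\[
S(r)=\sum_{k\in\Z+1/2}\frac{q^k\ee{\ii kr}}{1+tq^{2k}}=\ii q^{1/2}\ee{\ii r/2}\sigma_u(r+\tfrac\ii2\beta).
\]
This proves (a) for $g=0$. Part (b) also holds for $g=0$: any $N$ fermion modes are empty in some occupation state of charge zero, so every Slater determinant is a matrix element of $\Phi^N\Pi_0$.

For general $g$, split off from $\cF_0$ the Fock space of the oscillators $b_m=(nm)^{-1/2}\sum_a\hr_a(m)$, $m>0$, as a tensor factor. With $p_m=\sum_j\ee{\ii mx_j}$, the form $\Phi^N_\va(\vx)\Pi_w$ is the tensor product of
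\[
\ee{\ii g(w+N/2)\sum_jx_j}\prod_{j<k}\bigl|2\sin\tfrac{x_{jk}}2\bigr|^g\prod_{m>0}\exp\Bigl(\frac{\nu p_mb_m^*}{\sqrt{nm}}\Bigr)\exp\Bigl(-\frac{\nu p_{-m}b_m}{\sqrt{nm}}\Bigr)
\]
and a form which does not depend on $g$. The matrix elements of the last product between occupation states are polynomials in the $p_{\pm m}$, and every monomial occurs as the term of highest degree of one of them. Their span is thus the same for all $\nu>0$. Together with Lemma~\ref{L1} this gives (b).

By \eqref{trace}, the trace over the $b_m$ is $const.\,\ee{\nu^2\Gamma/n}$, where
\[
\Gamma=\sum_{m>0}\frac{q^m(p_mp'_{-m}+p_{-m}p'_m)-q^{2m}(|p_m|^2+|p_m'|^2)}{m(1-q^{2m})},\qquad p_m'=\sum_j\ee{\ii my_j}.
\]
Since $(\nu^2-1)/n=g$, the correlation function is its value at $g=0$ times the $g$-th power of
\[
\ee{\Gamma+\ii(w+N/2)\sum_j(x_j-y_j)}\prod_{j<k}\bigl|4\sin\tfrac{x_{jk}}2\sin\tfrac{y_{jk}}2\bigr| .
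\]
By \eqref{logtheta}, this power is $const.\,\ee{\ii gw\sum_j(x_j-y_j)}F(\vx+\frac\ii2\beta,\vy)$. \qed

\subsection{Operators which are polynomial in the charge}

The anyon states do not span $\cF$; for instance, they miss all sectors with $w'<w$. They nevertheless determine the operators of the following class. Let $\sR$ be left multiplication by $R_1\cdots R_n$. It is unitary on $\cF$ and preserves $\cD$.

\medskip
\noindent{\bf Definition:} {\it $\cP$ is the $*$-algebra of operators $\cX$ such that $\cX$ and $\cX^*$ map $\cD$ continuously to itself, $\cX$ preserves all sectors, and $\sR^{-\ell}\cX\sR^\ell$ is a polynomial in $\ell\in\Z$.}

\medskip
This is a Fock space version of treating the particle number as a polynomial variable, as in \cite{SV}.

\begin{Lem}\label{L2}
If $\cX\in\cP$ and $\pr{\Psi^N_{w,\vb}(\vy)}{\cX\Psi^N_{w,\va}(\vx)}=0$ for all $N,w,\va,\vb,\vx,\vy$, then $\cX=0$.
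\end{Lem}

\noindent{\em Proof:} By continuity, the hypothesis holds for the vectors $\iota(U_\va(\vx)\Pi_w)$ at all real arguments. Fix $\vk\in\Z^n$ and real trigonometric polynomials $h_1,\ldots,h_n$. For large $\ell$ and each $a$, put $M=k_a+\ell$ particles of spin $a$ at the points
\[
x_j=t_j+h_a(t_j)/M,\qquad t_j=\pi(2j-M-1)/M,\qquad j=1,\ldots,M .
\]
The coefficients in the exponent of $U_\va(\vx)$ are $\alpha_{a,0}=\ii\sum_jx_j$ and $\alpha_{a,m}=m^{-1}\sum_j\ee{\ii mx_j}$. We have $\sum_jt_j=0$, and $\sum_j\ee{\ii mt_j}=0$ for $0<|m|<M$. Hence $|\alpha_{a,m}|\leq\max(1,\|h_a\|_\infty)$ for all $m$, and
\[
\alpha_{a,m}\to\frac{\ii}{2\pi}\int_{-\pi}^\pi h_a(t)\ee{\ii mt}dt\qquad(\ell\to\infty).
\]
Conjugation by $(R_1\cdots R_n)^\ell$ changes $L$ and the $\hx_a(0)$ by constants on each eigenspace of $Q$. By Lemma~\ref{L1}, suitable scalar multiples of $\sR^{-\ell}\iota(U_\va(\vx)\Pi_w)$ therefore converge in $\cD$ to
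\[
\iota(U_{\vk,h}\Pi_w),\qquad U_{\vk,h}=\no{R^\vk\exp\Bigl(\frac{\ii}{2\pi}\sum_a\int_{-\pi}^\pi h_a(t)\xi_a(t)\,dt\Bigr)} .
\]

These limits span a dense subspace of $\cF$. Indeed, the $U_{\vk,h}$ are multiples of unitaries and span a $*$-algebra. As $\nu\neq0$, this algebra contains all $R_a$, all $\ee{\ii\alpha Q_a}$ and the Weyl operators of all oscillators. It is thus irreducible, and so $\sigma$-weakly dense in the bounded operators on $\cF_0$. If $Z$ is orthogonal to all the limits, then the trace class operators $\Pi_w\iota(Z^*)$ vanish, and $Z=0$.

Now let $\sR^{-\ell}\cX\sR^\ell=\sum_{i\leq d}\ell^i\cX_i$. Each $\cX_i$ is a linear combination of conjugates of $\cX$, so it lies in $\cP$. Apply the hypothesis to the configurations given by $(\vk,h)$ and $(\vk',h')$, where $\sum_ak_a=\sum_ak_a'$. Dividing by $\ell^d$ and letting $\ell\to\infty$, we get
\[
\pr{\iota(U_{\vk',h'}\Pi_w)}{\cX_d\,\iota(U_{\vk,h}\Pi_w)}=0 .
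\]
Since $\cX_d$ preserves sectors, it vanishes on a dense subspace of $\cF$. Hence $\cX_d^*=0$ on $\cD$, and $\cX_d=0$. Descending in $d$ gives $\cX=0$. \qed

\section{Second quantization of the spin eCS Hamiltonian}

Let $\rho_0=n^{-1}\sum_a\rho_a$ and
\[
G=\frac\nu3\sum_a\rho_a^3+\frac{(\nu-1)^2}6\sum_a(\rho_a-\rho_0)^3,\qquad
W=\int_{-\pi}^\pi\frac{dx}{2\pi}\no{G(x)}+(c_0+c_1)Q,
\]
with the constants
\[
c_0=-\frac{(1+g)^2+2g(n-1)}{12},\qquad c_1=2g(g+n)\sum_{m>0}\frac{mq^{2m}}{1-q^{2m}} .
\]
On $\cD$ we define
\[
B_{ab}(m)Z=q^{-m/2}\hJ_{ab}(m)Z-q^{m/2}Z\hJ_{ab}(m).
\]
By \eqref{bound}, $B_{ab}(m)\iota(A)=\iota([\hJ_{ab}(m),A])$. Hence \eqref{Jphi} gives
\begin{equation}\label{Btau}
B_{ab}(m)\Psi^N_w=\tau(m,T_{ab})\Psi^N_w,\qquad \tau(m,A):=\sum_{j=1}^N\ee{\ii mx_j}A^{(j)} .
\end{equation}

\begin{Prop}\label{P2}
The operator
\begin{equation}\label{cH}
\cH Z=[W,Z]-g\,\cC Z,\qquad \cC=\sum_{m\neq0}\frac{|m|q^{|m|}}{1-q^{2|m|}}\sum_{a,b}B_{ab}(m)^*B_{ab}(m),
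\end{equation}
belongs to $\cP$ and is essentially self-adjoint on $\cD$. For all $N$ and $w$,
\begin{equation}\label{sq}
\cH\Psi^N_w(\vx)=H_N\Psi^N_w(\vx).
\end{equation}
\end{Prop}

\begin{Rem}
The case $N=0$ says $\cH\Omega=0$, so \eqref{sq} can be written with a commutator as in \eqref{old}. For $n=1$ the $B_{11}(m)$ are multiples of the annihilation operators of \cite{L1}, and $\cC$ is the operator of the same name there. The operator \eqref{cH} is then that of \cite[Prop.~2]{L1} without cut-off, minus right multiplication by $W$. The latter term commutes with the anyons and corresponds to the one added in \cite{BLL2}.
\end{Rem}

\begin{Rem}
At zero temperature, the bilinear $\sum_{m>0}m\hJ(-m)\hJ(m)$ is familiar from the conformal field theory of the Haldane-Shastry chain \cite{HHTBP}.
\end{Rem}

\noindent{\em Proof of Proposition \ref{P2}:} We need two lemmas. For a form $A$ on $\cD_0$, let
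\[
\cC_0(A)=\sum_{m>0}m\sum_{a,b}\Bigl(\hJ_{ba}(-m)[\hJ_{ab}(m),A]-[\hJ_{ba}(-m),A]\hJ_{ab}(m)\Bigr),
\]
and $\cH_0(A)=[W-c_1Q,A]-g\,\cC_0(A)$. Each matrix element of $\cH_0(A)$ is a finite combination of matrix elements of $A$.

\begin{Lem}\label{L3}
$\cH_0(\phi_c(x))=-\partial_x^2\phi_c(x)$.
\end{Lem}

\noindent{\it (Proof in Appendix B.2)}

\begin{Lem}\label{L4}
$\cH$ belongs to $\cP$ and is essentially self-adjoint. For $Z\in\cD$, the function $t\mapsto\ee{-\ii t\cH}Z$ is differentiable with values in $\cD$.
\end{Lem}

\noindent{\it (Proof in Appendix B.3)}

\medskip
It remains to prove \eqref{sq}. For operators $A,A'$ on $\cD_0$,
\[
\cH_0(AA')=\cH_0(A)A'+A\,\cH_0(A')-2g\sum_{m>0}m\sum_{a,b}[\hJ_{ba}(-m),A]\,[\hJ_{ab}(m),A'] .
\]
We apply this repeatedly to the Fourier modes of $\phi(x_1)\cdots\phi(x_N)$ and sum the series for $\im x_1<\cdots<\im x_N$. By \eqref{Jphi} and \eqref{TT}, the pair $j<k$ contributes the factor
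\[
-2g(g+P_{jk})\sum_{m>0}m\,\ee{-\ii mx_{jk}}=\frac{2g(g+P_{jk})}{4\sin^2(x_{jk}/2)} .
\]
Using Lemma~\ref{L3} and passing to boundary values, we obtain
\begin{equation}\label{trig}
\cH_0(\Phi^N)=\Bigl(-\sum_j\frac{\partial^2}{\partial x_j^2}+\sum_{j<k}\frac{2g(g+P_{jk})}{4\sin^2(x_{jk}/2)}\Bigr)\Phi^N .
\end{equation}

Next fix $m>0$, write $J_+=\hJ_{ab}(m)$ and $J_-=\hJ_{ba}(-m)$, and sum over $a,b$ throughout. The terms $\pm m$ in $\cC Z$ add up to
\begin{equation}\label{Cexp}
\frac{m}{1-q^{2m}}\Bigl(\{J_-J_+,Z\}+q^{2m}\{J_+J_-,Z\}-2q^m(J_-ZJ_++J_+ZJ_-)\Bigr),
\end{equation}
where braces denote anticommutators. Since $\iota(J_\mp AJ_\pm)=q^{\pm m}J_\mp\iota(A)J_\pm$, comparison of coefficients gives
\[
\cC\,\iota(A)=\iota\Bigl(\cC_0(A)+\sum_{m\neq0}\frac{|m|q^{2|m|}}{1-q^{2|m|}}\sum_{a,b}[\hJ_{ba}(-m),[\hJ_{ab}(m),A]]\Bigr).
\]
Take $A=\Phi^N\Pi_w$, and note that $\Pi_w$ commutes with $W$ and the currents. By \eqref{Jphi} and \eqref{TT}, the sum over $a,b$ of the double commutators multiplies $A$ by
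\[
N(g+n)+\sum_{j\neq k}\ee{\ii mx_{jk}}(g+P_{jk}).
\]
The contribution of the first term to $\cH$ cancels $c_1[Q,A]=c_1NA$. By \eqref{Vser}, the second term turns the potential in \eqref{trig} into $V$. \qed

\section{A first order kernel identity}

For $v=(v_1,\ldots,v_N)$ small, with distinct entries, the {\em elliptic Dunkl operators} are
\[
Y_j(v)=-\ii\frac{\partial}{\partial x_j}+\ii g\sum_{k\neq j}\sigma_{\ii v_{jk}}(x_{jk})\,s_{jk}.
\]
Conjugation by $s_{jk}$ exchanges the labels $j,k$ of both the $Y$'s and the $v$'s. For real $v$ the $Y_j$ are formally symmetric. We use two facts from \cite{BFV} (see also \cite[Sect.~3]{Ch}): the $Y_j(v)$ commute, and
\begin{equation}\label{Y2}
\sum_jY_j^2=-\sum_j\frac{\partial^2}{\partial x_j^2}+2\sum_{j<k}\Bigl(g\,\sigma'_{\ii v_{jk}}(x_{jk})s_{jk}+g^2V(x_{jk})-g^2V(\ii v_{jk})\Bigr).
\end{equation}

Let $\sv={\rm diag}(v_1,\ldots,v_N)$, and let $\sY$ be the matrix with $\sY_{jj}=Y_j$ and $\sY_{jk}=g/v_{jk}$ for $j\neq k$. For a word $\omega$ in two letters put
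\[
f_\omega(v,Y)={\rm tr}\,\omega(\sv,\sY).
\]
This is a real polynomial in the $v_j$, $v_{jk}^{-1}$ and $Y_j$, symmetric in the pairs $(v_j,Y_j)$. The next lemma is due to \cite{EFMV,Ch}. We include a proof in this parametrization.

\begin{Lem}\label{L5}
The operator $f_\omega(v,Y(v))$ is holomorphic in $v$ near $v=0$.
\end{Lem}

\noindent{\it (Proof in Appendix B.4)}

\medskip
The value at $v=0$ commutes with all $s_{jk}$. It therefore preserves antisymmetric functions, on which $s_{jk}=-P_{jk}$, and it acts on them as a matrix differential operator. We call this operator $I_{\omega,N}$. For fixed $N$ the $I_{\omega,N}$ commute. Since $\sigma_u'\to-V$ as $u\to0$, Eq.~\eqref{Y2} gives
\begin{equation}\label{I2}
I_{\sY^2,N}=H_N-g^2N(N-1)\lim_{r\to0}\bigl(V(r)-r^{-2}\bigr).
\end{equation}

\begin{Rem}
The algebra of conserved operators in \cite[Sect.~4.4]{Ch} is obtained by the same limit from the classical spherical Cherednik algebra. For $g\neq0$ the latter is the coordinate ring of the Calogero-Moser space \cite{EG}, which is generated by the $f_\omega$. So the $I_{\omega,N}$ generate Chalykh's algebra. The words $\sY^k$ give operators with principal symbol $\sum_jp_j^k$, and the additional spin operators come from words containing $\sv$.
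\end{Rem}

Below, a superscript shows the variables on which an operator acts, and a bar denotes complex conjugation of its coefficients.

\begin{Prop}\label{P3}
Let $u\notin\Lambda$.

{\rm(a)} For small real $v$ with distinct entries, and every $j$,
\begin{equation}\label{first}
\Bigl(Y_j(v)^{\vx}-\overline{Y_j(v)}^{\,\vy}\Bigr)\,F(\vx,\vy)\prod_{k=1}^N\sigma_{u+\ii v_k}(x_k-y_k)=0 .
\end{equation}

{\rm(b)} For every word $\omega$,
\begin{equation}\label{rem}
\Bigl(I_{\omega,N}^{\,\vx,\va}-\overline{I_{\omega,N}}^{\,\vy,\vb}\Bigr)K_u(\vx,\vy)=0 .
\end{equation}
Both identities persist if the kernel is multiplied by a smooth function of $\sum_j(x_j-y_j)$.
\end{Prop}

\begin{Rem}
For $n=1$, Frobenius' determinant formula shows that $K_u$ is, up to a locally constant factor, $\theta(u+\sum_j(x_j-y_j))$ times $F$ with $g$ replaced by $\lambda=g+1$. So \eqref{rem} for $\omega=\sY^2$ gives the identity of \cite[Prop.~3]{L1} without cut-off. The kernel in \eqref{first} is an elliptic analogue of Sahi's Cauchy kernel for non-symmetric Jack polynomials \cite{Sa}. The restriction $g>-1/n$ is not needed in this section.
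\end{Rem}

\noindent{\em Proof of Proposition \ref{P3}:} With $u_k=u+\ii v_k$, the operator in \eqref{first} is $-\ii$ times
\[
\frac{\partial}{\partial x_j}+\frac{\partial}{\partial y_j}-g\sum_{k\neq j}\Bigl(\sigma_{u_{jk}}(x_{jk})s^{\vx}_{jk}+\sigma_{u_{kj}}(y_{jk})s^{\vy}_{jk}\Bigr).
\]
The derivative $\partial_{x_j}+\partial_{y_j}$ annihilates the product of the $\sigma$'s and every function of $\sum_k(x_k-y_k)$. The function $F$ is symmetric in $\vx$ and in $\vy$, and
\[
(\partial_{x_j}+\partial_{y_j})\log F=g\sum_{k\neq j}\bigl(\zeta(x_{jk})+\zeta(y_{jk})-\zeta(x_j-y_k)+\zeta(x_k-y_j)\bigr).
\]
For each $k$, the three resulting terms cancel by \eqref{two}. This proves (a).

Operators in $\vx$ commute with operators in $\vy$, and the $Y_j$ commute. So (a) extends from $Y_j$ to $f_\omega(v,Y)$. Let $v\to0$, multiply by $\prod_k\delta_{a_kb_k}$, and antisymmetrize in $(\vx,\va)$. These last two operations commute with the limiting operators. They produce $K_u$, which is antisymmetric in both $(\vx,\va)$ and $(\vy,\vb)$. This proves (b). \qed

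\section{Second quantization of the conserved operators}

We second quantize a non-commutative algebra which contains all the $I_\omega$. Let $\cO_r$ be the space of functions $f=\sum_{\vm\in\Z^r}\hat f(\vm)\ee{\ii\vm\cdot\vx}$ for which the norms
\[
\|f\|_p=\sum_{\vm}|\hat f(\vm)|\,(1+|\vm|)^pq^{-|\vm|/2},\qquad |\vm|=\sum_\alpha|m_\alpha|,
\]
are finite for all $p$. We use Heckman's trigonometric operators \cite{He},
\[
d_j=-\ii\frac{\partial}{\partial x_j}+\frac{\ii g}2\sum_{k\neq j}\cot\bigl(\tfrac{x_{jk}}2\bigr)s_{jk}.
\]

\noindent{\bf Definition:} {\it A sequence $X=(X_N)_{N\geq0}$ of operators on antisymmetric functions is {\em admissible} if it is a finite sum of terms $\sum M(j_1,\ldots,j_r)$, $r\geq0$. Here the sum is over distinct indices in $\{1,\ldots,N\}$, and $M$ is a product, independent of $N$, of factors $d_{j_\alpha}$, $s_{j_\alpha j_{\alpha'}}$, $A^{(j_\alpha)}$ and $f(x_{j_1},\ldots,x_{j_r})$, with matrices $A$ and $f\in\cO_r$.}

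\medskip
Admissible sequences form an algebra. Each $X_N$ preserves antisymmetry and acts as a matrix differential operator away from the collision hyperplanes.

\begin{Thm}
Let $n\geq1$, $g>-1/n$ and $0<q<1$.

{\rm(a)} For every admissible $X$ there is exactly one operator $\sS(X)\in\cP$ with
\[
\sS(X)\Psi^N_w(\vx)=X_N\Psi^N_w(\vx)\qquad\forall N\geq0,\ w\in\Z .
\]
The map $\sS$ is linear and injective, $\sS(XX')=\sS(X')\sS(X)$, and $\sS(H)=\cH$.

{\rm(b)} The sequences $I_\omega=(I_{\omega,N})$ are admissible. The operators $\cI_\omega=\sS(I_\omega)$ are Hermitian on $\cD$ and annihilate $\Omega$. On $\cD$ they commute with each other and with $\ee{-\ii t\cH}$.
\end{Thm}

\begin{Rem}
The operators $\cI_{\sY^k}$, $k\geq1$, are algebraically independent. Indeed, $\sS$ is injective, and any finite set of the symbols $\sum_jp_j^k$ is algebraically independent for large $N$.
\end{Rem}

\noindent{\em Proof of the Theorem:} We first prove two lemmas about differential operators.

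\begin{Lem}\label{L6}
Every $I_\omega$ is admissible, and so is $H=(H_N)$.
\end{Lem}

\noindent{\em Proof:} We have $Y_j=d_j+\sum_{k\neq j}\gamma(v_{jk},x_{jk})s_{jk}$ with $\gamma(v,r)=\ii g(\sigma_{\ii v}(r)-\frac12\cot\frac r2)$. This function has at most a simple pole at $v=0$. Its Laurent coefficients are periodic in $r$ and holomorphic for $|\im r|<\beta$. As functions of $r=x_1-x_2$ they thus belong to $\cO_2$.

Expand the trace $f_\omega$, insert this formula for $Y_j$, and sort the terms by coincidences of indices. The result is a finite sum, independent of $N$, of sums over distinct indices $j_1,\ldots,j_r$. Each summand depends on $v$ only through $v_{j_1},\ldots,v_{j_r}$. By Lemma~\ref{L5}, the value at $v=0$ is the part which is homogeneous of degree zero in $v$. This part has the form
\[
\sum_i\ \sum_{j_1,\ldots,j_{r_i}}e_i(v_{j_1},\ldots,v_{j_{r_i}})\,M_i(j_1,\ldots,j_{r_i}).
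\]
Here $i$ runs over a finite set, the $e_i$ are rational functions, and the $M_i$ are as in the Definition.

Now take the constant term of the Laurent expansion at $0$ successively in each of $v_1,\ldots,v_N$, and average over the $N!$ orders of doing so. This linear operation does not change the total, which is independent of $v$. It replaces $e_i(v_{j_1},\ldots,v_{j_{r_i}})$ by a number which depends neither on $N$ nor on the indices. So $I_\omega$ is admissible, and $H$ is admissible by \eqref{I2}. \qed

\medskip
By a {\em series} we mean a sequence of the form
\begin{equation}\label{series}
\sum_{\vm\in\Z^r}\hat f(\vm)\,M(\vm),\qquad f\in\cO_r,
\end{equation}
where $M(\vm)$ is a fixed ordered product of $\tau(m_1,A_1),\ldots,\tau(m_r,A_r)$, each taken once, and of some copies of $H_N$.

\begin{Lem}\label{L7}
Every admissible sequence is a finite sum of series.
\end{Lem}

\noindent{\em Proof:} {\em Step 1: normal form.} Products, derivatives, and the permutation, addition or identification of variables are continuous operations on the spaces $\cO_r$. So is the map $f\mapsto\cot(x_{12}/2)(s_{12}f-f)$. Indeed, it sends $\ee{\ii\vm\cdot\vx}$ to a combination of exponentials $\ee{\ii\vm'\cdot\vx}$, with coefficients of total modulus $2|m_1-m_2|$. The $\vm'$ lie on the segment from $\vm$ to $s_{12}\vm$, so $|\vm'|\leq|\vm|$. Direct computation gives
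\[
[d_j,f]=-\ii\frac{\partial f}{\partial x_j}+\frac{\ii g}2\sum_{k\neq j}\cot\bigl(\tfrac{x_{jk}}2\bigr)(s_{jk}f-f)s_{jk},\qquad [d_j,d_k]=\frac{g^2}4\sum_{l\neq j,k}[s_{jk},s_{kl}] .
\]
Using these relations, move the functions to the left and order the $d$'s. Move the permutations to the right end, where they can be replaced by signed spin permutations. An admissible $X$ then takes the form
\begin{equation}\label{nf}
X_N=\sum_{r\leq r_0}\ \sum_{j_1,\ldots,j_r\ {\rm distinct}}G_r(x_{j_1},\ldots,x_{j_r};d_{j_1},\ldots,d_{j_r}).
\end{equation}
Here $G_r$ is a polynomial in its last $r$ arguments. Its coefficients are matrices on the spins $j_1,\ldots,j_r$ with entries in $\cO_r$.

{\em Step 2: if all $X_N$ have order $\leq k$, the $G_r$ can be chosen of degree $\leq k$.} Suppose that the largest degree is $k'>k$, and let $G_r'$ be the part of degree $k'$. By relabelling summation indices we may assume that $G'_r$ is invariant under permutations of the $r$ particles; this changes only terms of lower degree. The symbol of order $k'$ of $X_N$ is \eqref{nf} with $G_r$ replaced by $G_r'$ and $d_j$ by $p_j$. It vanishes for every $N$. Taking $N=0,1,2,\ldots$ in turn gives $G'_r=0$ for all $r$, so the degree can be lowered.

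{\em Step 3: series are admissible.} In $M(\vm)$, replace the functions $\ee{\ii m_\alpha x}$ by arbitrary $f_\alpha\in\cO_1$. Since $H$ is admissible, Step~1 gives a normal form with a fixed finite set of coefficients, each continuous and multilinear in the $f_\alpha$. For $f_\alpha=\ee{\ii m_\alpha x}$, any given norm of these coefficients is therefore $O((1+|\vm|)^pq^{-|\vm|/2})$ for some $p$. So the coefficients of \eqref{series} converge in the spaces $\cO$.

{\em Step 4: induction on the order.} For $k\geq0$ and $m\neq0$, define
\[
\Theta_k(m,A)=(2m)^{-k}({\rm ad}\,H_N)^k\,\tau(m,A),\qquad \Theta_k(0,A)=\frac1{k+1}\bigl[\Theta_1(-1,{\bf 1}),\Theta_k(1,A)\bigr].
\]
The derivative part of $H_N$ is scalar, and $\Theta_1(-1,{\bf 1})$ is a scalar operator. The principal symbols of these commutators are thus Poisson brackets. It follows that, for every $m\in\Z$, $\Theta_k(m,A)$ has order $\leq k$ and symbol $\sum_j\ee{\ii mx_j}A^{(j)}p_j^k$.

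Let $X$ be admissible of order $\leq k$. By Step~2 and inclusion-exclusion, its symbol of order $k$ is a finite sum of unrestricted sums
\[
\sum_{j_1,\ldots,j_r=1}^Nf(x_{j_1},\ldots,x_{j_r})\,A_1^{(j_1)}p_{j_1}^{k_1}\cdots A_r^{(j_r)}p_{j_r}^{k_r},\qquad f\in\cO_r,\quad\sum_\alpha k_\alpha=k .
\]
Such a sum is the symbol of $\sum_\vm\hat f(\vm)\,\Theta_{k_1}(m_1,A_1)\cdots\Theta_{k_r}(m_r,A_r)$. Splitting according to which $m_\alpha$ vanish shows that this operator is a finite sum of series. Subtracting these operators from $X$ leaves a sequence of order $<k$, which is admissible by Step~3. After $k+1$ steps the remainder is zero. \qed

\medskip
We now prove (a). By Lemma~\ref{L7}, it is enough to construct $\sS(X)$ for a series \eqref{series}, and we may assume that each $A_\alpha$ is one of the $T_{ab}$. In $M(\vm)$, reverse the order of the factors and substitute
\[
H_N\to\cH,\qquad \tau(m,T_{ab})\to B_{ab}(m).
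\]
By \eqref{bound},
\[
\|\sE^pB_{ab}(m)Z\|\leq C_p(1+|m|)^{p+1}q^{-|m|/2}\|\sE^{p+1}Z\|,
\]
and the same holds for $B_{ab}(m)^*$. As $f\in\cO_r$, the resulting sum and its adjoint converge to continuous operators on $\cD$ which preserve sectors. We have
\begin{equation}\label{RB}
\sR^{-\ell}B_{ab}(m)\sR^\ell=B_{ab}(m)+\ell\nu\,\delta_{ab}\delta_{m,0},
\end{equation}
and $\cH\in\cP$. So the conjugates of the summands are polynomials in $\ell$ of bounded degree, and the sum belongs to $\cP$.

Continuous operators on $\cD$ commute with differential operators in $\vx$, because $\Psi^N_w$ is a smooth $\cD$-valued function. Hence \eqref{Btau} and \eqref{sq} show that the sum acts on $\Psi^N_w$ as $X_N$. Uniqueness follows from Lemma~\ref{L2}. Linearity follows from uniqueness, and so does the product rule, since
\[
\sS(X')\sS(X)\Psi^N_w=X_N\,\sS(X')\Psi^N_w=X_NX_N'\Psi^N_w .
\]
If $\sS(X)=0$, then by Proposition~\ref{P1}(b), $X_N$ annihilates $\Delta\varphi$ for all antisymmetric trigonometric polynomials $\varphi$. These have arbitrary jets at any point without collisions, so $X_N=0$.

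We turn to (b). Admissibility is Lemma~\ref{L6}. The $\cI_\omega$ commute with each other and with $\cH$ by (a) and \eqref{I2}, and the case $N=0$ gives $\cI_\omega\Omega=0$. For $Z\in\cD$, Lemma~\ref{L4} shows that $\cI_\omega\ee{-\ii t\cH}Z$ solves the Schr\"odinger equation of $\cH$, so it equals $\ee{-\ii t\cH}\cI_\omega Z$. Finally,
\[
\pr{\Psi^N_{w}(\vy)}{(\cI_\omega-\cI_\omega^*)\Psi^N_{w}(\vx)}=\Bigl(I_{\omega,N}^{\,\vx,\va}-\overline{I_{\omega,N}}^{\,\vy,\vb}\Bigr)\pr{\Psi^N_{w}(\vy)}{\Psi^N_{w}(\vx)}=0
\]
by Propositions \ref{P1}(a) and \ref{P3}(b). Lemma~\ref{L2} now gives $\cI_\omega=\cI_\omega^*$ on $\cD$. \qed

\medskip
We finish with a spectral consequence. Let $L^2_N$ be the space of antisymmetric square integrable functions on $[-\pi,\pi]^N$, and let $\cF^N\subset\cF$ be the closed span of the vectors $\Psi^N_{0,\va}(\vx)$. The idea of diagonalizing Hamiltonians through a commuting Hilbert-Schmidt operator is due to Ruijsenaars \cite{R2}. For the scalar model see also \cite{KT}.

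\begin{Cor}
The space $L^2_N$ has an orthonormal basis of joint eigenfunctions $f_i\in\cS_N$ of all the $I_{\omega,N}$. The vectors
\[
\sum_\va\int_{[-\pi,\pi]^N}\overline{f_{i,\va}(\vx)}\,\Psi^N_{0,\va}(\vx)\,d\vx\ \in\cD
\]
form an orthogonal basis of $\cF^N$, and they are joint eigenvectors of the $\cI_\omega$ with the same eigenvalues. In particular, the $I_{\omega,N}$ on $\cS_N$ are essentially self-adjoint with strongly commuting closures. The same holds for the $\cI_\omega$ on $\cD\cap\cF^N$, as operators in $\cF^N$.
\end{Cor}

\noindent{\em Proof:} We first show that $\cS_N\subset L^2_N$. For $f\in\cS_N$, antisymmetry gives
\[
|f_\va(\vx)|^2\leq const.\prod_{j<k}|\sin(x_{jk}/2)|^{2g+2\delta_{a_ja_k}} .
\]
Order the points, order the gaps between neighbours by size, and integrate from the smallest gap upwards. The integral converges if, for each cluster of $k\geq2$ particles, the sum of the exponents within the cluster exceeds $-(k-1)$. If $k_a$ of these particles have spin $a$, the condition is
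\begin{equation}\label{count}
gk(k-1)+\sum_ak_a^2-1>0 .
\end{equation}
It holds for $g>-1/n$, because $\sum_ak_a^2\geq\max(k,k^2/n)\geq1+k(k-1)/n$.

The operator $\Delta^{-1}d_j\Delta$ is a constant plus $-\ii\partial_{x_j}+\frac{\ii g}2\sum_{k\neq j}\cot(x_{jk}/2)(s_{jk}-1)$, so it preserves smooth periodic functions. By Lemma~\ref{L6} and its proof, $I=I_{\omega,N}$ preserves $\cS_N$, and $\Delta^{-1}I\Delta$ is polynomial in $g$. For fixed $\varphi,\varphi'$, the difference
\[
\pr{\Delta\varphi}{I\Delta\varphi'}-\pr{I\Delta\varphi}{\Delta\varphi'}
\]
therefore extends holomorphically to ${\rm Re}\,g>-1/n$. For large real $g$ it vanishes by partial integration, since the $Y_j(v)$ are formally symmetric and commute. So $I$ is symmetric on $\cS_N$ for all $g>-1/n$.

Define the anti-linear map $T:\cF\to L^2_N$ by $(TZ)(\vx)=\pr{Z}{\Psi^N_0(\vx)}$. The estimate above also applies to $\|\Psi^N_{0,\va}(\vx)\|^2$, so $T$ is Hilbert-Schmidt. By Proposition~\ref{P1}(b), its range is dense and contained in $\cS_N$. Its adjoint is $T^*f=\int\bar f\cdot\Psi^N_0\,d\vx\in\cD$, whose range is dense in $\cF^N$. The Theorem gives $T\cI_\omega=IT$ on $\cD$, and the symmetry of $I$ gives $\cI_\omega T^*=T^*I$ on $\cS_N$.

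Thus $TT^*$ is compact, positive and injective, and it commutes with every $I_{\omega,N}$ on $\cS_N$. Its eigenspaces are finite dimensional, lie in $\cS_N$ and span $L^2_N$. We diagonalize the commuting symmetric operators $I_{\omega,N}$ in each eigenspace to obtain the $f_i$. The vectors $T^*f_i$ then have the stated properties. \qed

\begin{Rem}\label{range}
Let $N\geq n\geq2$. For a cluster of $n$ particles with different spins, the left side of \eqref{count} is $(n-1)(1+ng)$, and $\varphi$ need not vanish when these particles collide. So $\cS_N\not\subset L^2_N$ for $g\leq-1/n$.
\end{Rem}

\section{Conclusion}

The spin eCS Hamiltonian and Chalykh's conserved operators have a second quantization for all $n$, all temperatures and all $g>-1/n$. The proof of Lemma~\ref{L7} is constructive: it expresses each $\cI_\omega$ as a convergent series in $\cH$ and the $B_{ab}(m)$.

Two questions remain open. We have proved essential self-adjointness in the whole space $\cF$ for $\cH$, but for a general $\cI_\omega$ only in the anyon subspaces. We also have not determined whether the $I_\omega$, together with the global spin rotations, generate all admissible sequences which commute with $H$. Part (a) of the Theorem applies to all such sequences in any case.

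\section*{Appendix A: Elliptic functions}

For real $r$, the product formula for $\theta$ gives
\begin{equation}\label{logtheta}
\begin{aligned}
\theta(r)&=\sin\tfrac r2\,\exp\Bigl(-\sum_{m>0}\frac{2q^{2m}\cos mr}{m(1-q^{2m})}\Bigr),\\
\theta(r+\tfrac\ii2\beta)&=const.\;\ee{-\ii r/2}\exp\Bigl(-\sum_{m>0}\frac{2q^{m}\cos mr}{m(1-q^{2m})}\Bigr).
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{Vser}
V(r)=\frac1{4\sin^2(r/2)}-\sum_{m\neq0}\frac{|m|q^{2|m|}}{1-q^{2|m|}}\ee{\ii mr}.
\end{equation}

We say that a $2\pi$-periodic meromorphic function $f$ has {\em type} $u$ if $f(r+\ii\beta)=\ee{-\ii u}f(r)$. An entire function of type $u\notin\Lambda$ is zero, since all its Fourier coefficients vanish. The function $\sigma_u$ has type $u$. Its only pole modulo $\Lambda$ is a simple one at $0$ with residue $1$, and $\sigma_{-u}(-r)=-\sigma_u(r)$. Shifting the contour in its Fourier coefficients by $\ii\beta$ gives
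\begin{equation}\label{Fourier}
\sigma_u(r)=-\ii\sum_{m\in\Z}\frac{\ee{\ii mr}}{1-\ee{\ii u}q^{2m}},\qquad 0<\im r<\beta .
\end{equation}

The identity used in Proposition~\ref{P3} is
\begin{multline}\label{two}
\bigl(\zeta(x_{12})+\zeta(y_{12})-\zeta(x_1-y_2)+\zeta(x_2-y_1)\bigr)\sigma_{u_1}(x_1-y_1)\sigma_{u_2}(x_2-y_2)\\
=\sigma_{u_{12}}(x_{12})\sigma_{u_1}(x_2-y_1)\sigma_{u_2}(x_1-y_2)+\sigma_{u_{21}}(y_{12})\sigma_{u_1}(x_1-y_2)\sigma_{u_2}(x_2-y_1).
\end{multline}
To prove it, take the remaining variables generic and consider the right side minus the left side as a function of $x_1$. It has type $u_1$ and at most simple poles at $x_2$, $y_1$ and $y_2$. The residues at $x_2$ cancel. At $y_1$ the sum of the $\zeta$'s vanishes, so there is no pole. The residue at $y_2$ is
\[
\sigma_{u_{12}}(y_2-x_2)\sigma_{u_1}(x_2-y_1)+\sigma_{u_{21}}(y_{12})\sigma_{u_2}(x_2-y_1)+\sigma_{u_1}(y_{21})\sigma_{u_2}(x_2-y_2).
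\]
As a function of $x_2$ this has type $u_2$. Its residues at $y_1$ and $y_2$ are $\sigma_{u_{12}}(y_{21})+\sigma_{u_{21}}(y_{12})=0$ and $-\sigma_{u_1}(y_{21})+\sigma_{u_1}(y_{21})=0$, so it vanishes. The difference of the two sides of \eqref{two} is thus entire in $x_1$, and hence zero.

\section*{Appendix B: Proofs of lemmas}

\subsection*{B.1 Proof of Lemma \ref{L1}}

Let $L'=L-\frac12\sum_aQ_a^2$, and let $E^+$ and $E^-$ be the exponentials of the creation and annihilation parts in $U$. Then $q^{L/4}Uq^{L/4}$ is the tensor product of a zero mode factor and $(q^{L'/4}E^+)(E^-q^{L'/4})$. The zero mode factor is uniformly bounded because of the Gaussians $q^{\sum_aQ_a^2/8}$. By \eqref{trace}, the squared Hilbert-Schmidt norm of either bracket on the oscillator space is at most
\[
const.\,\exp\Bigl(const.\sum_{m>0}\frac{m\,q^{-m/4}q^{m/2}}{1-q^{m/2}}\Bigr)<\infty .
\]
So the matrix elements of $\iota(U\Pi_w)$ between normalized eigenvectors of $L$ with eigenvalues $E,E'$ are $O(q^{(E+E')/4})$, uniformly in $\alpha$. Each of them is an entire function of finitely many $\alpha_{a,m}$. Since $\Tr\,t^L<\infty$ for $0<t<1$, the lemma follows by dominated convergence. \qed

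\subsection*{B.2 Proof of Lemma \ref{L3}}

A dot denotes $-\ii\partial_x$. We put $h=\ii(y-x)$ and $\xi_{ca}=\xi_c-\xi_a$. Since $\dot\chi_c=\xi_c$,
\begin{equation}\label{B1}
-\partial_x^2\phi_c=\no{(\xi_c^2+\dot\xi_c)\phi_c}.
\end{equation}

{\em The cubic term.} Let $\nabla=\sum_a(\delta_{ac}+\kappa)\partial/\partial\rho_a$, acting on polynomials in the $\rho_a$. By Wick's theorem, both $\no{G(y)}\phi_c(x)$ and $\phi_c(x)\no{G(y)}$ continue to
\[
\no{\bigl(\ee{\frac12\coth(h/2)\nabla}G\bigr)(y)\,\phi_c(x)} .
\]
They correspond to the expansions $\frac12\coth(h/2)=\pm(\frac12+\sum_{m>0}\ee{\mp mh})$, in which the terms $\pm\frac12$ come from the ordering of the zero modes. The integrated commutator is the residue at $h=0$. With $\frac12\coth(h/2)=h^{-1}+h/12+\cdots$, we find
\begin{equation}\label{B2}
[W-c_1Q,\phi_c]=\no{\Bigl(\nabla G+\tfrac12(\nabla^2G)^{\textstyle\cdot}+\tfrac1{24}\nabla^3G+c_0\Bigr)\phi_c}.
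\end{equation}
Put $\tilde\rho_a=\rho_a-\rho_0$ and $S_k=\sum_a\tilde\rho_a^k$. Then $\xi_c=\nu\rho_0+\tilde\rho_c$ and
\[
G=\tfrac{n\nu}3\rho_0^3+\nu\rho_0S_2+\tfrac13\bigl(1+\tfrac{ng}2\bigr)S_3 .
\]
We have $\nabla\rho_0=\nu/n$, $\nabla S_2=2\tilde\rho_c$ and $\nabla S_3=3\tilde\rho_c^2-3S_2/n$. Therefore
\[
\nabla G=\xi_c^2+\tfrac g2(n\tilde\rho_c^2+S_2)=\xi_c^2+\tfrac g2\sum_{a\neq c}\xi_{ca}^2 .
\]
Using $\nabla\xi_c=1+g$ and $\nabla\xi_{ca}=1$ for $a\neq c$, we also get
\[
\tfrac12\nabla^2G=(1+g)\xi_c+\tfrac g2\sum_{a\neq c}\xi_{ca},\qquad \nabla^3G=2(1+g)^2+g(n-1).
\]

{\em The current term.} Split $J=J^++J^-$ into the modes $m<0$ and $m\geq0$. By \eqref{Jphi},
\[
\cC_0(\phi_c)=\no{\dot\xi_c\phi_c}+\sum_{a\neq c}\bigl(\dot J^+_{ca}\phi_a+\phi_a\dot J^-_{ca}\bigr).
\]
For $a\neq c$, Eqs.~\eqref{Jphi} and \eqref{mult} give
\begin{align*}
J^+_{ca}(y)\phi_a(x)+\phi_a(x)J^-_{ca}(y)&=J_{ca}(y)\phi_a(x)-\frac{\phi_c(x)}{1-\ee{-h}}\\
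&=\frac{\no{\exp\bigl(h\xi_{ca}+\frac12h^2\dot\xi_{ca}+\cdots\bigr)\phi_c(x)}}{2\sinh(h/2)}-\frac{\phi_c(x)}{1-\ee{-h}} .
\end{align*}
Now $1/(2\sinh(h/2))=h^{-1}-h/24+\cdots$ and $1/(1-\ee{-h})=h^{-1}+\frac12+h/12+\cdots$. Taking the coefficient of $h$, we obtain
\begin{equation}\label{B3}
\cC_0(\phi_c)=\no{\Bigl(\dot\xi_c+\sum_{a\neq c}\bigl(\tfrac12\xi_{ca}^2+\tfrac12\dot\xi_{ca}-\tfrac18\bigr)\Bigr)\phi_c}.
\end{equation}

Subtract $g$ times \eqref{B3} from \eqref{B2}. All terms with $\xi_{ca}$ cancel, and the constant is
\[
\frac{2(1+g)^2+g(n-1)}{24}+c_0+\frac{g(n-1)}8=0 .
\]
What is left is \eqref{B1}. \qed

\subsection*{B.3 Proof of Lemma \ref{L4}}

The operator $W$ is symmetric and commutes with $L$ and $Q$. On the eigenspace $L=E$ only $O((1+E)^2)$ of its monomials act non-trivially, so its norm there is polynomially bounded in $E$. In \eqref{Cexp}, the operator $J_-J_+$ vanishes on this eigenspace for $m>E$, and the other terms decay exponentially in $m$. By \eqref{bound}, $\cH$ is therefore continuous and symmetric on $\cD$, and it preserves sectors. By \eqref{RB}, $\cC$ commutes with $\sR$, while the conjugates of $W$ are cubic polynomials in $\ell$. So $\cH\in\cP$.

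The only terms of $\cH$ which do not commute with $\sE$ are the last two in \eqref{Cexp}. They shift $\sE$ by $\pm2m$ and are bounded by $const.\,m^2q^m\|\sE Z\|$. If $E,E'\geq1$ and $|E-E'|=2m$, then $|E^{2p}-E'^{2p}|\,E$ is at most $(EE')^p$ times a polynomial in $m$. Summing over $m$ gives
\[
|\pr{Z}{[\sE^{2p},\cH]Z}|\leq2C_p\|\sE^pZ\|^2 .
\]
Let $\pi_k$ be the finite rank projection onto $\sE\leq k$. For $Z\in\cD$ put $Z_k(t)=\ee{-\ii t\pi_k\cH\pi_k}\pi_kZ$. Gronwall's inequality gives $\|\sE^pZ_k(t)\|\leq\ee{C_p|t|}\|\sE^pZ\|$ for all $p$ and $k$, and this also bounds the time derivatives. Since $\sE^{-1}$ is compact, a subsequence converges in $\cD$, locally uniformly in $t$. The limit solves $\ii Z'(t)=\cH Z(t)$ with $Z(0)=Z$, and it has constant norm.

If $\cH^*Y=\pm\ii Y$, then $\pr{Y}{Z(t)}=\ee{\mp t}\pr{Y}{Z}$ is bounded on $\R$. So $\pr YZ=0$ for all $Z\in\cD$, and $Y=0$. Thus $\cH$ is essentially self-adjoint, and $Z(t)=\ee{-\ii t\cH}Z$. \qed

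\subsection*{B.4 Proof of Lemma \ref{L5}}

We may assume $g\neq0$. The only possible poles lie on the hyperplanes $v_j=v_k$. By symmetry it suffices to exclude a pole at a generic point of $t:=v_1-v_2=0$. There $Y_1+Y_2,Y_3,\ldots,Y_N$ are regular. At fixed $v_1+v_2$,
\[
\delta:=\tfrac12(Y_1-Y_2)=gs_{12}/t+\delta_0+O(t).
\]
The relation $s_{12}\delta(t)s_{12}=-\delta(-t)$ shows that $\delta_0$ anticommutes with $s_{12}$. So $t\delta$ and $h:=\delta^2-g^2/t^2$ are regular too. Write $f_\omega=A+t\delta B$, where $A$ and $B$ are polynomials in $h,Y_1+Y_2,Y_3,\ldots,Y_N$ with coefficients rational in $v$. We must show that these coefficients have no pole at $t=0$.

For this we may treat $h,Y_1+Y_2,Y_3,\ldots,Y_N$ as fixed numbers. Then $\delta$ has the two values $\pm(g/t+O(t))$, and it is enough to show that $f_\omega$ stays bounded for both. Use the basis $e_\pm=e_1\pm e_2$, $e_3,\ldots,e_N$ of $\C^N$. The two entries of $\sY$ which connect $e_+$ and $e_-$ are $\delta+g/t$ and $\delta-g/t$. One of them is $O(1/t)$ and the other is $O(t)$. All other off-diagonal entries of $\sY$ and $\sv$ in the row and the column of $e_-$ are $O(t)$, and the remaining entries are bounded. Rescaling $e_-$ by $t$ or by $1/t$ therefore makes both matrices bounded, and it does not change the trace $f_\omega$. \qed

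\end{document}
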